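\documentclass{ws-procs975x65}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}

\begin{document}

\title{Singularities, Lyapunov functions and existence of static spherically symmetric objects in minimal dilatonic gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study globally the structure equations of static spherically symmetric objects in minimal dilatonic gravity.
We prove that an object surrounded by a regular cosmological horizon exists at every central pressure,
provided that the density of its matter exceeds a constant times $\max(1,\mu^{-4})$,
where $\mu$ is the mass of the dark scalar in cosmological units. This threshold is optimal up to the constant.
The proof rests on a strictly monotone Lyapunov function.
We also show that every exterior solution ends in one of four explicit ways,
and that the withholding potential does not keep the dilaton $\Phi$ away from zero and infinity.
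The customary condition $\Phi=1$ at the horizon cannot be met if $\rho\ge3p$,
but the objects constructed here violate it by an amount exponentially small in $\mu$.
\end{abstract}

\bodymatter

\section{Introduction: The equations and the main result}

Minimal dilatonic gravity (MDG) \cite{OHanlon,Fiziev13} has the gravitational Lagrangian $\frac12\Phi{\cal R}-U(\Phi)$,
where ${\cal R}$ is the scalar curvature and $\Phi>0$ is the dilaton.
We use cosmological units $\Lambda=\varkappa=c=1$ and the standard withholding potential
$$
U=\Phi^2\left(1+k\left(1-\Phi^{-2}\right)^2\right),\qquad k=\tfrac{3}{16}\mu^2 ,
$$
in which $\mu>0$ is the mass of the dark scalar.

The phase-space study of static spherically symmetric objects (SSSO) in MDG was begun by Fiziev \cite{Fiziev15}.
He listed the equilibrium manifolds of a regularized system and introduced an energy-like function whose derivative has no fixed sign.
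That analysis does not determine where a solution ends, or whether any solution joins a regular center to a cosmological horizon.
Stars in MDG have been constructed numerically \cite{Fiziev14,Fiziev15a,Staicova}.
The debate on relativistic stars in the related $f({\cal R})$ models of dark energy \cite{Frolov,KM,BL,UH,JPS}
also relied on numerical and approximate solutions.
Existence theorems are available in general relativity \cite{RS},
including the case of $\Lambda>0$ small relative to the surface density \cite{Boehmer}.
On the other hand, Brans--Dicke theory with constant $U>0$ has no regular star with $\rho\ge3p$ inside a cosmological horizon \cite{BDRT}.

We write the physical metric $g$ in the form
$$
\Phi\,g=N^2dt^2-ds^2-R^2d\Omega^2 .
$$
The luminosity radius is then $r=R/\sqrt\Phi$, and the physical radial distance is $dl=ds/\sqrt\Phi$.
A prime denotes $d/ds$. We put
\begin{gather*}
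\psi=\ln\Phi,\qquad u=\Phi^{-2},\qquad W=uU=1+k(1-u)^2,\qquad W_{,\psi}=4ku(1-u),\\
A=N'/N,\qquad B=R'/R,\qquad v=NR^2,\qquad K=v'/v=A+2B .
\end{gather*}
The metric $\Phi g$ obeys Einstein's equations with a scalar $\sqrt{3/2}\,\psi$ of potential $W$
and a fluid of density $u\rho$ and pressure $up$. With $T=\rho-3p$, the structure equations are
\begin{align}
(vA)'&=v\left[\tfrac12u(\rho+3p)-W\right],\label{eA}\\
(vB)'&=N-v\left[\tfrac12u(\rho-p)+W\right],\label{eB}\\
(v\psi')'&=v\left[\tfrac23W_{,\psi}-\tfrac13uT\right],\label{epsi}\\
p'&=-(\rho+p)D,\qquad D=A-\tfrac12\psi',\label{ep}\\
B^2+2AB&=R^{-2}+P,\qquad P=up+\tfrac34\psi'^2-W.\label{con}
\end{align}

Throughout, the equation of state $\rho(p)$ is positive and locally Lipschitz on $[0,\infty)$.
An SSSO is a solution with a regular center at $s=0$ whose pressure has a first zero $s_b$, the {\it edge}.
The {\it body} is $0\le s\le s_b$. The {\it exterior} is the maximal vacuum continuation $s_b<s<s_*$, with $N,R,\psi$ of class $C^1$.
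A {\it horizon} is a regular nondegenerate Killing horizon at $s_*$, as in Lemma~\ref{Lstart} below.
We call it {\it cosmological} if $R'>0$ on $(0,s_*)$.
The subscripts $c$, $b$, $H$ refer to the center, the edge and the horizon.

\begin{theorem}\label{Tmain}
{\rm (a)} Suppose that $\rho(p)\ge\rho_*$ for all $p\ge0$, where
\beq
\rho_*\ge10^{15}\max(1,\mu^{-4}).
\label{hyp}
\eeq
Then for every $p_c>0$ there is a value $\Phi_c$ which gives an SSSO with a cosmological horizon.
It satisfies $p'<0$ on $(0,s_b]$ and
$$
R_b<122\,\rho_*^{-1/2},\qquad 1<R_H<\sqrt3,\qquad |\ln\Phi_H|\le e^{-\mu/2}.
$$
For the same $p_c$ there are two open intervals of $\Phi_c$ which give SSSO ending in curvature singularities,
with $\Phi\to0$ and $\Phi\to\infty$ respectively.

{\rm (b)} Condition \eqref{hyp} is optimal up to the numerical factor. Namely, there is an absolute constant $c_0>0$ with the following property.
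If $\rho=\rho_*+9p$ and $p_c=\rho_*$ admit an SSSO with decreasing pressure and a cosmological horizon,
then $\rho_*\ge c_0\max(1,\mu^{-4})$.
\end{theorem}

The unit of density is about $5.8\times10^{-30}\,{\rm g/cm^3}$.
For $\mu\ge1$, and so in the whole range $10^3\le\mu\le10^{34}$ considered by Fiziev \cite{Fiziev15},
condition \eqref{hyp} asks only for a density above $6\times10^{-15}\,{\rm g/cm^3}$.
It holds for cold matter with a solid surface and for self-bound quark matter.
We assume neither weak fields, nor a sign of $T$, nor a bound on the speed of sound.

Sections~\ref{Sphase} and \ref{Ssing} describe the phase space and classify the ends of exterior solutions.
Section~\ref{SLyap} introduces the Lyapunov function. Sections~\ref{Sex} and \ref{Smass} prove the two parts of Theorem~\ref{Tmain}.

\section{A regular phase space and its vector field}\label{Sphase}

The factor $N$ drops out of Eqs.~\eqref{eA}--\eqref{ep}.
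They define a locally Lipschitz vector field on the 5d manifold \eqref{con} in the space of $(R,A,B,\psi,\psi',p)$, $R>0$.
Proper distance has been used in this way for Einstein--Yang--Mills fields \cite{BFM} and for fluid spheres \cite{BF} with $\Lambda>0$.
The two denominators of Fiziev's system \cite{Fiziev15} are $\Delta=r(dr/dl)^2$ and $\Delta_\Phi=\Delta(\Phi+\frac12r\,d\Phi/dr)$, that is,
$$
\Delta=r\left(R'-\tfrac12R\psi'\right)^2,\qquad \Delta_\Phi=r\Phi R'\left(R'-\tfrac12R\psi'\right).
$$
At points of our phase space their zeros are just stationary points of $r$ or $R$, and the flow passes through them.

Differentiation gives
\begin{align}
P'&=-u(\rho+p)A-\tfrac32K\psi'^2,\label{dP}\\
K'&=-A^2-2B^2-\tfrac32\psi'^2-W-\tfrac12u(\rho-p),\label{dK}\\
(v\psi\psi')'&=v\left(\psi'^2+\tfrac23\psi W_{,\psi}\right)\ge0\qquad\text{in vacuum}.\label{dpsi}
\end{align}
Equation \eqref{dK} is the radial Raychaudhuri equation. For $p\le\rho$ it implies $K'\le-1-K^2/3$,
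which excludes equilibria and periodic orbits.
Equation \eqref{dpsi} is the identity behind the classical no-hair theorems \cite{Bekenstein}.
A different monotonicity law, based on null focusing, was recently discussed in $f({\cal R})$ gravity \cite{MP}.

By Eqs.~\eqref{epsi} and \eqref{dpsi}, a vacuum solution obeys the following alternative.
Either $|\psi|$ never increases, or $\psi\psi'>0$ at some point.
In the second case both $|\psi|$ and $v|\psi'|$ increase from that point on, and we say that the dilaton {\it escapes}.

\begin{lemma}\label{Lstart}
{\rm (a)} Given $\psi_c$ and either $p_c>0$ or vacuum, there is a unique local solution with these central values and with
$N\to1$, $R/s\to1$, $vA,vB,v\psi'\to0$ as $s\to0$. It depends continuously on the data and the parameters.

{\rm (b)} Let a vacuum solution satisfy $N/x\to\kappa>0$, $R\to R_H>0$, $\psi\to\psi_H$ and $vB,v\psi'\to0$ as $x=s_*-s\to0$, all limits being finite.
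Then $N/x$, $R$, $\psi$ are analytic in $x^2$, and $s_*$ is a regular nondegenerate Killing horizon.
\end{lemma}

\begin{proof}
(a) Integrate Eqs.~\eqref{eA}--\eqref{epsi} twice from $0$, using $vB=NRR'$, and insert the resulting $D$ into Eq.~\eqref{ep}.
This gives a fixed-point problem for the continuous functions $(N,R/s,\psi,p)$ on $[0,s_0]$.
All its Lipschitz constants are $O(s_0^2)$, except that of $R/s$ with respect to $N$, which is $O(1)$.
For small $s_0$ it is therefore a contraction in a weighted supremum norm, locally uniformly in the data and the parameters.
By Eqs.~\eqref{eA}, \eqref{eB} and \eqref{dP}, the quantity $v^2(B^2+2AB-R^{-2}-P)$ is constant.
It vanishes at the center, so Eq.~\eqref{con} holds.

(b) The same argument applies to $(N/x,R,\psi)$, with $vA\to-\kappa R_H^2$.
Now the only $O(1)$ constant is that of $N/x$ with respect to $R$.
The contraction also acts on even holomorphic functions in a small disc, which proves analyticity.
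The metric extends in the coordinates $x\cosh\kappa t$, $x\sinh\kappa t$.
\end{proof}

\section{The singularities and the horizon}\label{Ssing}

Singularities of asymptotically flat scalar configurations were analyzed by Zhdanov and Stashko \cite{ZS,SZ}.
In MDG there is no asymptotic region, and the list of possible ends is as follows.

\begin{theorem}\label{Tends}
Let a vacuum solution be maximally continued to $[s_0,s_*)$. Then $s_*-s_0<\pi\sqrt3$,
and exactly one of the following occurs as $x=s_*-s\to0$.

{\rm 1)} A regular center.

{\rm 2)} A horizon.

{\rm 3)} A Kasner singularity: $N=x^{\alpha+o(1)}$, $R=x^{\beta+o(1)}$, $\Phi=x^{q+o(1)}$, where
\beq
\alpha+2\beta=1,\qquad \alpha^2+2\beta^2+\tfrac32q^2=1,\qquad q\le\tfrac12,\qquad\alpha\ne1 .
\label{Kasner}
\eeq

{\rm 4)} A singularity dominated by the potential:
$$
N=x^{3/16+o(1)},\qquad R=x^{3/16+o(1)},\qquad \Phi^2\sim4\mu x/\sqrt7,\qquad r=x^{-1/16+o(1)} .
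$$

In cases {\rm 3)} and {\rm 4)} the curvature of $g$ diverges at finite physical distance.
\end{theorem}

\begin{proof}
The length bound follows from $K'\le-1-K^2/3$.
If $K$ stayed bounded, Eq.~\eqref{dK} would make $A,B,\psi'$ square integrable.
Then $\ln N,\ln R,\psi$ would be bounded, and so would their derivatives by Eqs.~\eqref{eA}--\eqref{epsi}.
The solution could be continued. Hence $K\to-\infty$, and $v$ eventually decreases.
By the alternative of Section~\ref{Sphase}, either $W$ is bounded or $\psi\to-\infty$. In vacuum
\beq
v''=2N-3vW,\qquad \tfrac13K^2+W=\tfrac13(A-B)^2+\tfrac34\psi'^2+R^{-2}.
\label{vac}
\eeq
We distinguish two cases according to the behavior of $Z(s)=\int_{s_0}^svW\,ds$.

{\it Case I: $Z$ is bounded.}
Since $|W_{,\psi}|\le{\rm const}\cdot W$, both $vA$ and $v\psi'$ have finite limits.
Since $v'$ is eventually negative, Eq.~\eqref{vac} gives $\int N\,ds<\infty$.
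Thus $vB$ has a finite limit too, and $v'\to-\ell\le0$. Also $v=v'/K\to0$.

Let $\ell>0$. Then $v\sim\ell x$, so $-xA$, $-xB$, $-x\psi'$ have limits $\alpha,\beta,q$, with $\alpha+2\beta=1$.
The convergence of $\int x(W+R^{-2})\,dx$ forces $q\le1/2$ and $\liminf x^2(W+R^{-2})=0$.
Multiplying Eq.~\eqref{con} by $x^2$ we get $\beta^2+2\alpha\beta=\frac34q^2$, which is the quadratic relation in \eqref{Kasner}.
If $\alpha\ne1$ we are in case 3).
If $\alpha=1$, then $\beta=q=0$ and $vB,v\psi'\to0$. The dilaton does not escape, so $\psi$ has a finite limit.
Equation \eqref{eB} gives $vB=O(x^{3/2})$. Hence $R$ and $N/x$ have positive finite limits, and Lemma~\ref{Lstart} gives case 2).

Let $\ell=0$, so that $v=o(x)$. If $\psi\to-\infty$, then $v\psi'$ has a negative limit and $(vu)'=u(v'-2v\psi')$ is eventually positive.
Then $v^2W$ is bounded away from zero, and $Z$ diverges with $\int ds/v$, a contradiction.
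So $W$ is bounded. The second of Eqs.~\eqref{vac}, multiplied by $v^2$, gives $vA,vB,v\psi'\to0$.
As $v$ decreases, Eqs.~\eqref{eA} and \eqref{epsi} yield $A,\psi'=O(x)$.
Thus $\ln N$ and $\psi$ converge, $R\to0$, and Eq.~\eqref{con} gives $R'\to-1$. This is case 1).

{\it Case II: $Z\to\infty$.}
Now $\psi\to-\infty$ and $W_{,\psi}/W\to-4$. Therefore $vA\sim-Z$, $v\psi'\sim-\frac83Z$ and $vB\ge-Z-{\rm const}$.
It follows that eventually $(\ln Ru)'=B-2\psi'\ge|\psi'|$, whence $R^2W\to\infty$.
The term $N$ in Eq.~\eqref{eB} is thus negligible, and $vB\sim-Z$.
So $A\sim B\sim K/3$ and $\psi'\sim\frac89K$.
Equations \eqref{vac} give $W\sim\frac7{27}K^2$ and $K'\sim-\frac{16}9K^2$.
Hence $K\sim-9/(16x)$ and $k\Phi^{-4}\sim W\sim21/(256x^2)$, which is case 4).

In all cases $\int\Phi^{-1/2}ds<\infty$.
The scalar curvature ${\cal R}=2U_{,\Phi}=4\Phi+4k(\Phi-\Phi^{-3})$ diverges if $\Phi\to0$ or $\Phi\to\infty$.
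The only remaining singular case is $(\alpha,\beta,q)=(-\frac13,\frac23,0)$.
There the sectional curvature $(1-(dr/dl)^2)/r^2$ diverges, and with it the Kretschmann scalar.
\end{proof}

The first three types occur among the Kottler metrics.
The fourth occurs for the open set of vacuum data with $\psi$ sufficiently negative, $\psi'<0$ and $K>2\psi'$.
Indeed, for such data $(v'-2v\psi')'=2N-3vW-\frac43vW_{,\psi}$ stays positive, so $vu$ increases.
This is incompatible with Case~I, where $v=O(x)$ and $Z$ is bounded.

In the MDG literature one imposes $\Phi=1$ at the cosmological horizon \cite{Fiziev15,Fiziev14,Fiziev15a,Staicova}.
At a Killing horizon this is one condition too many.
A similar overdetermination is known for stars matched to a Schwarzschild exterior in quadratic gravity \cite{GGGR}.

\begin{theorem}\label{Thor}
Let an SSSO end at a horizon. If $\Phi_H=1$, then $\Phi\equiv1$ in the exterior.
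If $\rho\ge3p$ in the body, then $\Phi>1$ on all of $[0,s_*]$. In particular, $\Phi_H\ne1$ in that case.
\end{theorem}

\begin{proof}
In the exterior $|(v\psi')'|\le{\rm const}\cdot v|\psi|$.
If $\psi_H=0$, two integrations from $s_*$ give $\sup|\psi|\le{\rm const}\cdot x^2\sup|\psi|$ on $[s_*-x,s_*]$.
So $\psi$ vanishes near $s_*$, and hence in the whole exterior.

Let $T\ge0$. Multiply Eq.~\eqref{epsi} by $\min(\psi,0)$ and integrate over $[0,s_*]$. The boundary terms vanish, and
$$
\int_{\psi<0}v\left(\psi'^2+\tfrac23\psi W_{,\psi}+\tfrac13uT|\psi|\right)ds=0 .
$$
Hence $\psi\ge0$, and consequently $(v\psi')'\le\mu^2v\psi$.
At a zero of $\psi$ in $[0,s_*]$ we have $v\psi'=0$, and the same double integration shows that $\psi$ vanishes nearby.
Then $\psi\equiv0$ and $T\equiv0$, although $T=\rho(0)>0$ at the edge.
\end{proof}

\section{A Lyapunov function for the inner zone}\label{SLyap}

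We now follow a solution from a regular center.
A dot denotes $d/d\sigma$, where $d\sigma=ds/R$, so that the center lies at $\sigma=-\infty$.
Put $a=RA$, $b=R'$ and $y=a+b$. The structure equations give
\begin{align}
b(2y-b)&=y^2-a^2=1+R^2P,\label{con2}\\
\dot b&=ab-\tfrac12R^2u(\rho+p)-\tfrac34\dot\psi^2,\label{db}\\
\dot y&=1-y^2+2R^2(up-W),\label{dy}
\end{align}
and, as long as $b>0$,
\beq
R(1-b^2)=\int_0^RE\,R^2dR,\qquad E=u\rho+\tfrac34\psi'^2+W .
\label{mass}
\eeq
The bound on $y$ in the next lemma is an argument of Bondi's type \cite{Bondi}.

\begin{lemma}\label{LBondi}
On any initial interval on which $b>0$ we have $b<1$, $R<\sqrt3$ and $y<3$.
The oscillation of $\psi$ over a $\sigma$-interval of length $1/4$ is at most $1/\sqrt2$.
If $\rho\ge\rho_*$, then $\rho_*uR^2\le100$ in the body.
\end{lemma}

\begin{proof}
The first two bounds follow from Eq.~\eqref{mass} and $E\ge1$.
At the center $y=1$, and Eqs.~\eqref{con2}, \eqref{dy} give $\dot y\le-1-y^2+2b(2y-b)$.
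At $y=3$ the right side equals $-2(1-b)(5-b)<0$. Thus $y<3$ and $ab\le b(3-b)\le2$.

Integration of Eq.~\eqref{db} over $[\sigma_0-\frac14,\sigma_0]$ now gives
\beq
\int\left(\tfrac12R^2u\rho+\tfrac34\dot\psi^2\right)d\sigma\le\tfrac32 .
\label{window}
\eeq
The oscillation bound follows by the Cauchy--Schwarz inequality. On this interval, therefore,
\beq
u\ge e^{-\sqrt2}u(\sigma_0)\ge0.24\,u(\sigma_0),\qquad R^2\ge e^{-1/2}R^2(\sigma_0)\ge0.6\,R^2(\sigma_0).
\label{harnack}
\eeq
Inserting these bounds into \eqref{window} proves the last claim.
\end{proof}

The function $P$ is the counterpart of Fiziev's energy function \cite{Fiziev15}.
By Eq.~\eqref{dP} it decreases when $A$ and $K$ are positive, but these signs are not known in advance. We replace it by
\beq
\Theta=P-|\psi|-R^2 ,
\label{Theta}
\eeq
whose superlevel sets enforce the required signs.
The {\it inner zone} is the maximal initial interval on which $\Theta\ge-3$ and $R\le1/10$.

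\begin{lemma}\label{LLyap}
Assume \eqref{hyp}. In the inner zone $b>0.16$, $y>0.98$, and $\Theta$ is strictly decreasing.
Moreover $A'(0)>0$, and $A>0$ at all its points $s>0$ which belong to the body.
\end{lemma}

\begin{proof}
Since $P\ge-3$, Eq.~\eqref{con2} gives $y^2\ge b(2y-b)\ge0.97$.
Hence $b$ cannot vanish, and Lemma~\ref{LBondi} yields $b>0.16$ and $y>0.98$. In particular $RK=y+b>1$.

Take a point of the body. Going back by $1/4$ in $\sigma$ multiplies $R^3$ by at most $e^{-0.12}<0.89$.
By Eqs.~\eqref{con2}, \eqref{mass} and \eqref{harnack},
$$
2AB=P+\frac{1-b^2}{R^2}\ge P+\frac{0.11\cdot0.24}{3}\rho_*u\ge P+\frac{\rho_*u}{120}.
$$
This is positive if $P\ge0$. If $P<0$, then $\Theta\ge-3$ gives $|\psi|\le3$, and $\rho_*e^{-6}/120>3\ge-P$.
So $A>0$. The same two cases show that $3A'(0)\ge\frac12u_c\rho_c+P(0)>0$.

Finally, by Eq.~\eqref{dP}, almost everywhere
$$
\Theta'\le-\tfrac32K\psi'^2+|\psi'|-2Rb\le\frac1{6K}-0.32R\le\left(\tfrac16-0.32\right)R<0 .
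$$
\end{proof}

\section{Existence of SSSO with a cosmological horizon}\label{Sex}

We prove Theorem~\ref{Tmain}(a) by shooting in $\psi_c$ at fixed $p_c$.
The overshoot--undershoot principle is classical \cite{Coleman,BLP}.
Here one must also prevent a breakdown inside the matter, a jump in the position of the edge, and a singular end with bounded dilaton.

Put $\delta=\frac1{10}\min(1,\mu^{-2})$, so that $\mu^2\delta=\frac1{10}\min(1,\mu^2)$. Equations \eqref{eA} and \eqref{epsi} give
\beq
(vD)'=vuG,\quad G=\tfrac23\rho+p-Q(\psi),\quad Q=(1+k)e^{2\psi}-\tfrac23k-\tfrac13ke^{-2\psi},
\label{dD}
\eeq
where $Q(0)=1$ and $Q_{,\psi}>0$. We shall use the elementary bounds
\beq
Q(2\delta)<2,\quad W\le1.01\ \text{ if }|\psi|\le\delta,\quad \tfrac23|W_{,\psi}|\ge\tfrac12\mu^2|\psi|\ \text{ if }|\psi|\le0.2 .
\label{elem}
\eeq
The first two follow from $e^{4\delta}-1\le5\delta$ and $e^{2\delta}-1\le2.22\,\delta$.
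The third follows from $\frac23W_{,\psi}=\mu^2e^{-3\psi}\sinh\psi$.

\medskip\noindent
{\it 1) A continuous shooting function.}
We stop the solution at the first $s_1>0$ at which
$$
{\rm (i)}\ \ \Theta=-2,\qquad\text{or}\qquad{\rm (ii)}\ \ R=\tfrac1{10},\qquad\text{or}\qquad{\rm (iii)}\ \ D=0\ \text{ in the body}.
$$
If $\Theta(0)\le-2$ or $G(0)\le0$, we put $s_1=0$ and count the stop as (i) or (iii) respectively.
Before the stop $p\le p_c$. By Lemmas~\ref{LBondi} and \ref{LLyap}, $\sigma$ is bounded above and $a,b,\psi$ are bounded.
So is $\dot\psi$, by Eq.~\eqref{con2}. The solution therefore reaches its stop without breaking down.

At a stop (iii) we have $G\le0$, and so \eqref{elem} gives
\beq
\psi(s_1)>2\delta .
\label{stop3}
\eeq
We claim that $D'(s_1)<0$ if $s_1>0$. Otherwise $G(s_1)=0$.
Since $p'(s_1)=0$ and $\rho(p)$ is Lipschitz, $G'(s_1)=-Q_{,\psi}\psi'=-2AQ_{,\psi}<0$ by Lemma~\ref{LLyap}.
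Then $G>0$, and hence $D<0$, just before $s_1$, which is impossible.

Similarly, if $\Theta(0)>-2$ and $G(0)\le0$, then $D<0$ for small $s>0$.
This is clear if $G(0)<0$. If $G(0)=0$, then $D=o(s)$, $p-p_c=o(s^2)$ and $\psi'=2A'(0)s+o(s)$.
So $G<0$ for small $s>0$, and again $D<0$.

We can now show that
$$
F(\psi_c)=\min\big(\psi(s_1),2\delta\big)
$$
is continuous on $\mathbb R$. The condition $\Theta(0)<-2$ is open and gives $s_1=0$.
In all other cases the stopping condition is crossed strictly, by Lemma~\ref{LLyap} and the last two paragraphs.
An edge with $D(s_b)>0$ is a simple zero of $p$, and continuous dependence on $\psi_c$ persists through it.
Thus $s_1$ and $\psi(s_1)$ are continuous, except possibly when $s_1=s_b$ and $D(s_b)=0$.

In that case $\psi>2\delta$ and $\psi'=2A>0$ at $s_1$.
Extend $\rho(p)$ as a constant to $p<0$. As $D'(s_1)<0$, nearby solutions of the extended fluid equations have a zero of $D$ near $s_1$.
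A nearby true solution therefore either stops near $s_1$, or passes its edge near $s_1$ with $\psi>2\delta$ and $\psi'>0$.
In the latter event its dilaton escapes upwards. Either way $F=2\delta$, and continuity is proved.

Since $\Theta(0)\to-\infty$ as $\psi_c\to\pm\infty$, we have $F=\min(\psi_c,2\delta)$ for large $|\psi_c|$.
Hence there is an interval $I=[\psi_-,\psi_+]$ with
$$
|F|\le\delta\ \text{ on }I,\qquad F(\psi_\pm)=\pm\delta .
$$
For $\psi_c\in I$ the stop (iii) is excluded by \eqref{stop3}, and (i) is excluded because $\Theta(s_1)\ge-1.12$.
So $R(s_1)=1/10$. By the last claim of Lemma~\ref{LBondi} this point is not in the body.
Thus every $\psi_c\in I$ gives an SSSO, with $s_b<s_1$ and $p'<0$ on $(0,s_b]$.

\medskip\noindent
{\it 2) The size of the body.}
Let $\psi_c\in I$. In vacuum Eqs.~\eqref{con2} and \eqref{dy} give $\frac34\dot\psi^2=y^2-a^2-1+R^2W\le-\dot y$.
As $0.98<y<3$,
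\beq
\int_{\sigma_b}^{\sigma_1}\dot\psi^2d\sigma<2.7 .
\label{kin}
\eeq
By Eq.~\eqref{dpsi} there is $\sigma_2\in[\sigma_b,\sigma_1]$ such that $\psi\psi'<0$ on $(\sigma_b,\sigma_2)$ and $\psi\psi'\ge0$ on $(\sigma_2,\sigma_1)$.
In particular $|\psi(\sigma_2)|\le\delta$. On the first interval put $\Gamma=|\psi|-|\psi(\sigma_2)|$.
There $NR|\dot\psi|=v|\psi'|$ decreases, while $d\ln(NR)/d\sigma=y>0.98$. Therefore
$$
\Gamma=\int_\sigma^{\sigma_2}|\dot\psi|\,d\sigma\le\frac{|\dot\psi|}{0.98}=-\frac{\dot\Gamma}{0.98}.
$$
This gives $\int\dot\psi^2d\sigma\ge0.49\,\Gamma(\sigma_b)^2$, and so $\Gamma(\sigma_b)<2.4$ by \eqref{kin}.
Since $d\sigma\ge dR/R$, it also gives
\beq
|\psi|\le\delta+2.4\,(R_b/R)^{0.98}\qquad\text{on }[s_b,s_1].
\label{decay}
\eeq
Thus $\Phi_b\le e^{2.5}$, whatever the central pressure. By Lemma~\ref{LBondi} and \eqref{hyp},
\beq
R_b<122\,\rho_*^{-1/2}<4\cdot10^{-5}\mu^2\delta .
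\label{Rb}
\eeq

\medskip\noindent
{\it 3) The dilaton escapes at both ends of $I$.}
Let $\psi_c=\psi_\pm$, and suppose that $\psi\psi'\le0$ at $s_1$.
Then $|\psi|$ decreases on $[s_b,s_1]$ to the value $\delta$.
For $0.05\le R\le0.1$ we have $\delta\le|\psi|\le0.2$ by \eqref{decay} and \eqref{Rb}.

The function $N$ is almost increasing in the inner zone.
Indeed, where $a<0$ we have $b>y>0.98$ and $2ab\ge R^2P\ge-3R^2$.
So $d\ln N/dR=a/(bR)\ge-2R$ everywhere in the zone, and $N(\tilde s)\ge0.99N(s)$ for $s\le\tilde s\le s_1$.
Integrate Eq.~\eqref{epsi} back from $s_1$, using \eqref{elem} and $ds\ge dR$. For $R_b\le R\le0.05$ we find
$$
R|\dot\psi|=R^2|\psi'|\ge0.99\,\frac{\mu^2\delta}2\int_{0.05}^{0.1}R^2dR>h,\qquad h=1.4\cdot10^{-4}\mu^2\delta .
$$
Now \eqref{kin} gives $2.7>h^2\int_{R_b}^{2R_b}R^{-3}dR=\frac38h^2/R_b^2$.
Hence $R_b>5\cdot10^{-5}\mu^2\delta$, contrary to \eqref{Rb}. So $\psi\psi'>0$ at $s_1$.

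Let $I_\pm$ be the set of $\psi_c\in I$ for which $\pm\psi>0$ and $\pm\psi'>0$ at some point of the exterior.
These sets are open in $I$, and $\psi_\pm\in I_\pm$. They are disjoint, because an escape is irreversible.
On $I_\pm$ the quantity $v\psi'$ does not tend to zero.
The end is then of type 3) with $q\ne0$, or of type 4), and $\psi\to\pm\infty$.
This gives the two intervals of singular solutions.

As $I$ is connected, there is $\psi_c\in I\setminus(I_+\cup I_-)$. We fix such a value.
Then $|\psi|$ never increases in the exterior. In particular $|\psi|\le\delta$ and $1\le W\le1.01$ on $[s_1,s_*)$.

\medskip\noindent
{\it 4) The end is a cosmological horizon.}
By Theorem~\ref{Tends} the end is a horizon, a regular center, or a Kasner singularity with exponents $(-\frac13,\frac23,0)$.
In the last two cases $R\to0$ and $\lim vA\ge0$.

Let $(0,s_3)$ be the maximal interval on which $b>0$, and let $R_3$ be the limit of $R$ at $s_3$.
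If $s_3<s_*$, then $b(s_3)=0$, and Eq.~\eqref{con2} gives $R^2W\ge1$ there.
If $s_3=s_*$, the end is a horizon. Then $b\to0$, and $vB$ tends to zero from above, so Eq.~\eqref{eB} again gives $R^2W\ge1$ at $s_3$.
In both cases $R_3>0.99$.

Suppose that $R_3\le1$. On $(s_1,s_3)$ Lemma~\ref{LBondi} gives $\frac34\dot\psi^2=b(2y-b)-1+R^2W\le5.01$, whence $R^2|\psi'|\le2.6$.
The total variation of $\psi$ on this interval is at most $0.1$. Equation \eqref{mass} then yields
$$
R_3\le0.1+\int_{0.1}^{R_3}\left(W+\tfrac34\psi'^2\right)R^2dR\le0.1+\frac{1.01}3+\frac34\cdot2.6\cdot0.1<0.64,
$$
a contradiction. Thus $R_3>1$.

If $A$ were nonnegative from $s_1$ up to $R=1$, Eq.~\eqref{eA} and $a(s_1)<3$ would give
$$
vA\le N(s_1)\Big(0.3-\int_{0.1}^1R^2dR\Big)<0\qquad\text{at }R=1 .
$$
So $vA$ becomes negative. It decreases in vacuum, hence $\lim vA<0$, and the end is a horizon.

If $s_3<s_*$, then $K(s_3)=A(s_3)<0$, and $K$ stays negative by Eq.~\eqref{dK}.
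Equation \eqref{dP} gives $-R_3^{-2}=P(s_3)\le P(s_*)=-W(\psi_H)\le-1$, contrary to $R_3>1$.
Hence the horizon is cosmological and $R_H>1$. Equation \eqref{mass} gives $R_H<\sqrt3$.

\medskip\noindent
{\it 5) The dilaton at the horizon.}
For $0.1\le R\le0.99$ the second of Eqs.~\eqref{vac} shows that $K$ does not vanish, so $K>0$.
If $\psi_H\ne0$, then $\psi$ has no zero in the exterior, and by \eqref{elem}
$$
|\psi|''=-K|\psi|'+\tfrac23|W_{,\psi}|\ge\tfrac12\mu^2|\psi|
$$
on an interval of length at least $0.89$. At its right end $|\psi|'\le0$ and $|\psi|\ge|\psi_H|$.
Hence $\delta\ge|\psi_H|\cosh(0.89\,\mu/\sqrt2)$, and so $|\psi_H|\le e^{-\mu/2}$.
This completes the proof of Theorem~\ref{Tmain}(a).

\section{The role of the mass of the dark scalar}\label{Smass}

No dilaton flux passes through a horizon, so the potential has to absorb the whole scalar charge of the body.
Bhattacharya et al.\ \cite{BDRT} used this flux balance to exclude stars when $U$ is constant.
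In MDG it limits the mass of the object.
Let ${\cal M}=R_b\left(1-R'(s_b)^2\right)$ be the gravitational radius of the body, that is, twice its Misner--Sharp mass in the metric $\Phi g$.

\begin{theorem}\label{Tmass}
Let an SSSO have a cosmological horizon, and let $\rho-3p\ge\gamma(\rho+3p)$ in the body for some $0<\gamma\le1$. Then
$$
{\cal M}\le1400\,\mu^2/\gamma .
$$
\end{theorem}

\begin{proof}
Since ${\cal M}<\sqrt3$, we may assume $k\le\gamma/2$.
By Theorem~\ref{Thor}, $\psi>0$. Hence $W\le3/2$ and $0\le W_{,\psi}\le k$. Normalize $N(s_b)=1$ and put
$$
X=(vA)(s_b)=R_b\,a(s_b),\qquad J_0=\int_0^{s_b}v\,ds,\qquad J=\int_{s_b}^{s_*}v\,ds .
$$

In the exterior $\dot a=-ay-R^2W$, and $R^2W\ge\max(0,1-y^2)$ by Eq.~\eqref{con2}.
As $a<y$, this gives $\dot a\le-a$ while $a>0$. Once $a\le0$, it remains so. Hence $N\le e^3$ in the exterior, and
$J\le e^3\cdot3\cdot\pi\sqrt3<330$.
In the body $d\ln(NR^3)/d\sigma=y+2b<5$, and so $J_0=\int NR^3d\sigma\ge R_b^3/5$.

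Integrating Eq.~\eqref{eA} over the body and Eq.~\eqref{epsi} over $[0,s_*]$, we get
$$
X+J_0\le\frac12\int_0^{s_b}vu(\rho+3p)\,ds\le\frac1{2\gamma}\int_0^{s_b}vuT\,ds=\frac1\gamma\int_0^{s_*}vW_{,\psi}\,ds\le\frac k\gamma(J_0+J).
$$
Thus $X+J_0/2\le kJ/\gamma$. At the edge $D\ge0$, so $X\ge\frac12(v\psi')(s_b)\ge-kJ/3$. Therefore $J_0\le\frac83kJ/\gamma$.
Finally, Eq.~\eqref{con2} at the edge gives
$$
{\cal M}=2bX-R_b^3P\le2\max(X,0)+\tfrac{15}2J_0\le22\,kJ/\gamma<1400\,\mu^2/\gamma .
$$
\end{proof}

We can now prove Theorem~\ref{Tmain}(b). For $\rho=\rho_*+9p$, Theorems~\ref{Thor} and \ref{Tmass} apply with $\gamma=1/2$.
Decreasing pressure requires $G(0)\ge0$ in Eq.~\eqref{dD}, that is, $\frac{23}3\rho_*\ge Q(\psi_c)>1$.
So $\rho_*>1/8$, which settles the case $\mu\ge1$.

Let $\mu<1$. As $u_c<1$, the number $\lambda=\max(1,\rho_*u_c)$ is at most $8\rho_*$.
Pass to the variables $\hat s=\sqrt\lambda\,s$, $\hat R=\sqrt\lambda\,R$, $\hat p=p/\rho_*$ and $\chi=\psi-\psi_c$.
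The central data become $\hat p=1$, $\chi=0$.
The equations contain only the parameters $\rho_*u_c/\lambda$, $1/\lambda$, $u_c$ and $k$.
All four lie in $[0,1]$, and one of the first two equals $1$.
The contraction in Lemma~\ref{Lstart} is uniform on this compact set of parameters.
So there is an absolute constant $\hat s_0>0$ such that $\hat p>0$, $|\chi|\le1$ and $b\ge1/2$ for $\hat s\le\hat s_0$.
On this interval $E\ge e^{-2}\lambda$. By Eq.~\eqref{mass} and Theorem~\ref{Tmass},
$$
2800\,\mu^2\ge{\cal M}\ge\frac{\hat s_0^3}{24e^2}\,\lambda^{-1/2}\ge\frac{\hat s_0^3}{24e^2}\,(8\rho_*)^{-1/2}.
$$
Hence $\rho_*\ge c_0\mu^{-4}$, and Theorem~\ref{Tmain} is proved.

For our potential $U_{,\Phi}$ is an increasing diffeomorphism of $(0,\infty)$ onto $\mathbb R$.
All the results therefore hold also in the $f({\cal R})$ theory with $f({\cal R})=\max_{\Phi>0}(\Phi{\cal R}-2U)$,
which is globally equivalent to MDG \cite{Fiziev13}.

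We have not tried to optimize the constant $10^{15}$, and we do not prove that $\Phi_c$ is unique or that the objects are stable.
Theorem~\ref{Tmain} does not cover equations of state with zero surface density, such as pure polytropes.
Theorem~\ref{Tends} applies to the exterior of an object made of any matter, but it does not classify solutions whose pressure never vanishes.

\end{document}
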